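\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\centerline{\Large\textbf{An elementary proof of a freeness theorem of Haiman}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The products of $k$ diagonally alternating polynomials in two sets of $n$
variables span a free module over the symmetric polynomials in the second set.
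We prove this theorem of Haiman by computing leading coefficients with respect
to the first set. The only prerequisites are two classical facts about
symmetric polynomials.
\end{abstract}

\section{Introduction}

\subsection{Main result.}
Let $\x=(x_1,\ldots,x_n)$ and $\y=(y_1,\ldots,y_n)$, and let $S_n$ act on
$\C[\x,\y]$ by permuting the pairs $(x_i,y_i)$. Put
$$
A:=\{f\in\C[\x,\y] \;:\; wf=\sgn(w)f\ \text{ for all } w\in S_n\},
\qquad \Lambda:=\C[\y]^{S_n}.
$$
Denote by $A^k$ the linear span of all $k$-fold products of elements of $A$.
Since $\Lambda A\subset A$, this span is a $\Lambda$-module.

\begin{theorem}\label{main}
The $\Lambda$-module $A^k$ is free for all $n\geq1$ and $k\geq 1$.
\end{theorem}

Haiman proved this first for large $k$ \cite[Proposition 2.13]{Ha1}. He later
deduced from his polygraph theorem the stronger statement that the ideal
generated by $A^k$ is free over $\C[\y]$ for every $k$
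\cite[Proposition 3.8.1]{Ha2}; we do not reprove that statement. Ginzburg
\cite{Gi} derived Theorem \ref{main} from the results of \cite{GG} on the almost
commuting variety: its reducedness, the list of its components, and its flatness
over $\Lambda$. Freeness over $\C[\y]$ of the ideal
$\bigcap_{i<j}(x_i-x_j,y_i-y_j)^k$ can also be obtained from link homology
\cite{GH}, and Turner \cite{Tu} has recently outlined a proof by a recursive
filtration, localization and a depth argument. To get Theorem \ref{main} this
way, one must also identify $A^k$ with an isotypic component of that ideal.

Our proof uses none of these results. It involves no geometry and no induction
on $n$ or $k$. Its closest relatives are the works of Cavey \cite{Ca} and of
Gorsky, Kivinen and Oblomkov \cite{GKO}; see Remark \ref{credit}.

\subsection{Reminder on symmetric polynomials.}
By a \emph{partition} we mean a vector $a\in\N^n$ with $a_1\geq\cdots\geq a_n$.
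Its \emph{blocks} are the maximal intervals of indices on which $a_i$ is
constant. Let $S_a\subset S_n$ be the stabilizer of $a$, which is the product of
the symmetric groups of the blocks, and put $\Lambda_a:=\C[\y]^{S_a}$. We need
two classical facts.

\begin{lemma}\label{classical}
{\sf (i)} The algebra $\Lambda_a$ is generated by the power sums
$\sum_{i\in P}y_i^m$, where $P$ is a block of $a$ and $m\geq1$.

{\sf (ii)} The $\Lambda$-module $\Lambda_a$ is free.
\end{lemma}

Part {\sf (i)} is Newton's theorem, applied to each block. For {\sf (ii)},
recall that $\C[\y]$ is free of rank $n!$ over $\Lambda$. Averaging over $S_a$
exhibits $\Lambda_a$ as a graded direct summand of it, and a finitely generated
graded projective $\Lambda$-module is free.

\subsection{Leading coefficients of $A^k$.}\label{leading}
Fix $k\geq1$ and order $\N^n$ lexicographically. Expand each polynomial as
$f=\sum_b f_b\,\x^b$, with $f_b\in\C[\y]$. If $a$ is the largest exponent with
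$f_a\neq0$, we call $a$ the \emph{leading exponent} of $f$, and $f_a\,\x^a$ its
\emph{leading term}. The leading term of a product is the product of the leading
terms. For $a\in\N^n$, define $\Lambda$-modules
$$
F_a:=\{f\in A^k \;:\; f_b=0\ \text{ for all } b>a\},
\qquad L_a:=\{f_a \;:\; f\in F_a\}\subset\C[\y].
$$
Every $f\in A^k$ satisfies $wf=\sgn(w)^kf$, so the set of exponents occurring in
$f$ is $S_n$-stable. In particular, the leading exponent of a nonzero $f\in A^k$
is a partition.

The theorem will follow at once from Lemma \ref{classical}{\sf (ii)} and the
next formula.

\begin{proposition}\label{key}
For every partition $a$ we have
$$
L_a=D_a\,\Lambda_a,\qquad\text{where}\quad
D_a:=\prod_{i<j}(y_i-y_j)^{\max(k-(a_i-a_j),\,0)}.
$$
\end{proposition}

For example, let $n=k=2$. For $a=(0,0)$, $(1,0)$ and $(2,0)$, the expression
$D_a\,\x^a$ is the leading term of $(y_1-y_2)^2$, $(y_1-y_2)(x_1-x_2)$ and
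$(x_1-x_2)^2$, respectively.

\begin{remark}\label{credit}
Cavey \cite[\S3]{Ca} determined the lexicographically lowest monomials, in all
$2n$ variables, of the elements of $A^k$; see also \cite{CGOT}. He matches an
upper bound coming from vanishing on the diagonals with a lower bound coming from
products of determinants. We follow the same plan, and the divisibility in
\S\ref{upper} is the leading-term version of a lemma in \cite[\S3.2]{Ca}.
Filtrations with quotients isomorphic to $\Lambda_a$, and their use in finding
generators, are familiar for Coulomb branches, where they come from the affine
Grassmannian \cite[\S6]{BFN}, \cite{We}. In that setting, with the $x_i$
inverted, a counterpart of Proposition \ref{key} appears in \cite{GKO}, as does
the idea of cutting $a$ into $k$ nearly equal parts.

The simplification here comes from working directly with polynomials while
treating the $y_i$ as scalars. No exponents of $\y$ have to be distributed among
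the $k$ factors, the $\Lambda$-module structure stays visible, and one
differential operator gives the upper bound without any equivariant homology.
\end{remark}

\section{Proof of Proposition \ref{key}}

\subsection{The inclusion $D_a\Lambda_a\subset L_a$.}\label{lower}
For a partition $b$, let $\Delta_b$ be the product of the $y_i-y_j$ over all
$i<j$ with $b_i=b_j$. It is alternating under $S_b$, and $wb<b$ for
$w\notin S_b$. Hence, for each nonzero $g\in\Lambda_b$, the polynomial
\begin{equation}\label{alt}
\frac1{|S_b|}\sum_{w\in S_n}\sgn(w)\,w\big(g\,\Delta_b\,\x^b\big)\ \in A
\end{equation}
has leading term $g\,\Delta_b\,\x^b$.

Define partitions $b^0,\ldots,b^{k-1}$ by
$$
b^r_i:=\Big\lfloor\frac{a_i+r}{k}\Big\rfloor .
$$
They add up to $a$, as one sees on dividing $a_i$ by $k$ with remainder. Let
$i<j$ and $d=a_i-a_j$. The $k$ integers $b^r_i-b^r_j$ have sum $d$, and each of
them is $\lfloor d/k\rfloor$ or $\lceil d/k\rceil$. So exactly $\max(k-d,0)$ of
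them are zero, which means that
\begin{equation}\label{factor}
D_a=\Delta_{b^0}\cdots\Delta_{b^{k-1}}.
\end{equation}
Multiplying $k$ polynomials \eqref{alt}, one for each $b^r$, we find that $L_a$
contains $D_a\,g_0\cdots g_{k-1}$ for any $g_r\in\Lambda_{b^r}$. By linearity
$L_a\supset D_aB$, where $B$ is the algebra generated by
$\Lambda_{b^0},\ldots,\Lambda_{b^{k-1}}$.

It remains to check that $B\supset\Lambda_a$. Let $i$ be the last index of a
block of $a$. Either $i=n$, or $a_i>a_{i+1}$ and therefore $b^r_i>b^r_{i+1}$ for
some $r$. In both cases the sums $y_1^m+\cdots+y_i^m$ lie in some
$\Lambda_{b^r}$. Taking differences, we see that $B$ contains the power sums of
every block of $a$, and Lemma \ref{classical}{\sf (i)} applies.

\subsection{The inclusion $L_a\subset D_a\Lambda_a$.}\label{upper}
Let $f\in F_a$, and take $i<j$ with $d:=a_i-a_j<k$. We claim that
$(y_i-y_j)^{k-d}$ divides $f_a$.

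An alternating polynomial vanishes when $(x_i,y_i)=(x_j,y_j)$, so it lies in the
ideal $I=(x_i-x_j,\,y_i-y_j)$. Thus $f\in I^k$. Consider the operator
$$
T:=\prod_{a_j\leq s<a_i}\Big(x_i\frac{\partial}{\partial x_i}-s\Big),
$$
which is the identity if $d=0$. By the Leibniz rule, each of its $d$ factors
maps $I^m$ into $I^{m-1}$. Hence $Tf\in I^{k-d}$, and so $(y_i-y_j)^{k-d}$
divides every coefficient of $(Tf)|_{x_j=x_i}$, viewed as a polynomial in the
remaining $x$-variables.

Suppose that $\x^b$ occurs in $f$ and has the same image as $\x^a$ under the
substitution $x_j=x_i$. Then $b$ agrees with $a$ outside the positions $i,j$,
and $b_i+b_j=a_i+a_j$. Both $b$ and $(i\,j)\,b$ occur in $f$, so both are
$\leq a$. This gives $b_i\leq a_i$ and $b_j\leq a_i$, that is,
$a_j\leq b_i\leq a_i$. Now $T$ multiplies any monomial $\x^b$ by the number
$\prod_{a_j\leq s<a_i}(b_i-s)$. It therefore kills all the monomials in question
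except $\x^a$, which it multiplies by $d!$. So $d!\,f_a$ is one of the
coefficients of $(Tf)|_{x_j=x_i}$, and the claim follows.

The linear forms $y_i-y_j$, $i<j$, are pairwise coprime, so $D_a$ divides $f_a$.
An element $w\in S_a$ multiplies $f_a$ by $\sgn(w)^k$, because it does so to $f$
and fixes $\x^a$. It also multiplies $D_a$ by $\sgn(w)^k$, by \eqref{factor} and
the inclusions $S_a\subset S_{b^r}$. Hence $f_a/D_a\in\Lambda_a$. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Lifting bases.}\label{lift}
By Proposition \ref{key} and Lemma \ref{classical}{\sf (ii)}, the
$\Lambda$-module $L_a\cong\Lambda_a$ is free for every partition $a$. Choose a
basis of $L_a$ and lift it, along the $\Lambda$-linear surjection
$f\mapsto f_a$, to a subset $E_a\subset F_a$. We show that the union $E$ of the
sets $E_a$ is a $\Lambda$-basis of $A^k$.

Given a nontrivial $\Lambda$-linear relation among elements of $E$, take the
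largest $a$ for which an element of $E_a$ is involved. The coefficient of $\x^a$
is then a nontrivial relation in the chosen basis of $L_a$, which is impossible.

Next, let $f\in A^k$ be nonzero. Its leading exponent $a$ is a partition, by
\S\ref{leading}, and $f_a\in L_a$. Subtracting from $f$ a suitable
$\Lambda$-linear combination of $E_a$ leaves either zero or an element of $A^k$
with a smaller leading exponent. The lexicographic order on $\N^n$ is a
well-ordering, so we reach zero after finitely many steps. Thus $E$ spans $A^k$.
\qed

\end{document}
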